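# A short proof of the Moeini–Dalai–Guillén i Fàbregas bound on the undetected-error exponent

Claude

*Autonomous unpublished manuscript*

**Abstract.** Moeini, Dalai and Guillén i Fàbregas recently bounded the undetected-error exponent of a discrete memoryless channel at positive rates. We give a one-page, self-contained proof of their theorem. Resampling the message from its posterior given an auxiliary output turns the undetected-error probability into a single expectation, to which Jensen's inequality applies directly. No lists, type counting, expurgation or hypothesis-testing bounds are needed. As a by-product, the same identity shows that the exponent has slope exactly $-1$ at capacity for every strictly positive channel of positive capacity.

## 1. Background and statement

Let $W$ be a channel between finite alphabets $\mathcal X$ and $\mathcal Y$, with capacity $C$ and with $W(y|x)>0$ for all $x,y$. Logarithms are natural. A code of length $n$ has codewords $\mathbf x_1,\dots,\mathbf x_N\in\mathcal X^n$ and disjoint decoding regions $\mathcal D_1,\dots,\mathcal D_N\subseteq\mathcal Y^n$. All other outputs are erased. Write $P_e$ and $P_X$ for the maximal undetected-error and erasure probabilities. The average undetected-error probability is

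$$
\bar P_e=\frac1N\sum_{m\ne m'}W^n(\mathcal D_m|\mathbf x_{m'})\le P_e .
$$

Let $E_{\rm u}(R)$ be the supremum of the exponents of $P_e$ over code sequences of asymptotic rate at least $R$ with $P_e\to0$ and $P_X\to0$.

For a channel $V$ and an input distribution $\mu$, put

$$
\mathcal F_V(\mu)=\sum_{x,x'}\mu(x)\mu(x')\,D\big(V(\cdot|x)\,\|\,V(\cdot|x')\big).
$$

Let $\operatorname{cav}\mathcal F_V$ be its upper concave envelope. As for any continuous function on a simplex, the envelope for a strictly positive $V$ is the pointwise infimum of the linear majorants $\mu\mapsto\sum_x\mu(x)a(x)$. (Separate a point above the envelope from the compact convex hull of the graph.)

**Known results.** Forney [2] gave achievable exponents, which imply $E_{\rm u}(R)\ge C-R$. Telatar [3, Thm. 4.4] proved that $E_{\rm u}(0^+)=\max_\mu\mathcal F_W(\mu)$. An argument of Nakiboğlu and Zheng [4] then gives the straight-line bound $E_{\rm u}(R)\le(1-R/C)E_{\rm u}(0^+)$. The best converse we know of is the following theorem. It implies both earlier converses, and the only proof we know of is the original one.

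**Theorem 1** (Moeini, Dalai and Guillén i Fàbregas [1, Thm. 1]). *Let $R>0$. Consider a sequence of codes whose codewords have a common type $Q_n\to Q$, with*

$$
\liminf_{n\to\infty}\tfrac1n\log N\ge R,\qquad P_e\to0,\qquad P_X\to0 .
$$

*Let $\mathcal Z$ be a finite set, let $P_{YZ|X}$ be a strictly positive channel with $P_{Y|X}=W$, and put $P=QP_{YZ|X}$. If $I:=I_P(X;Z)<R$, then*

$$
\limsup_{n\to\infty}-\frac1n\log P_e\le\sum_zP_Z(z)\operatorname{cav}\mathcal F_{P_{Y|X,Z=z}}(P_{X|Z=z})+I-R. \tag{1}
$$

The infimum of the right side over $\mathcal Z$ and $P_{YZ|X}$ is the quantity $\overline E_{\rm e}(Q,R)$ of [1].

**What is new.** Our main contribution is the proof of Theorem 1 in Section 2, which rests on the exact identity (4). Section 3 compares it with the original proof. Section 4, which is not needed for Theorem 1, derives a new converse from the same identity.

## 2. Proof of Theorem 1

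Write $U=P_{Z|X}$ and $V=P_{Y|XZ}$. Let $M$ be a uniform message, let $\mathbf X=\mathbf x_M$, and let $(\mathbf Y,\mathbf Z)$ be the output of $P_{YZ|X}^n$ on input $\mathbf X$. Let $\rho$ be the law of $\mathbf Z$. The posterior of the message is

$$
\pi(m|\mathbf z)=\frac{U^n(\mathbf z|\mathbf x_m)}{N\rho(\mathbf z)}.
$$

Given $\mathbf Z$, draw a second message $M'$ from $\pi(\cdot|\mathbf Z)$, independently of $(M,\mathbf Y)$, and put $\mathbf X'=\mathbf x_{M'}$. Then $(M,M',\mathbf Y,\mathbf Z)$ has law

$$
\rho(\mathbf z)\,\pi(m|\mathbf z)\,\pi(m'|\mathbf z)\,V^n(\mathbf y|\mathbf x_m,\mathbf z). \tag{2}
$$

For every function $a:\mathcal X\times\mathcal Z\to\mathbb R$ we have the law of large numbers

$$
\frac1n\sum_{i=1}^na(X_i,Z_i)\to\mathbb E_P\,a(X,Z)\quad\text{in mean square}. \tag{3}
$$

Indeed, given $M$ the terms are independent and bounded, and their average has mean $\sum_{x,z}Q_n(x)U(z|x)a(x,z)$.

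**Step 1: a likely event.** Fix $0<\gamma<R-I$. We claim that the event

$$
G=\{\mathbf Y\in\mathcal D_M,\ \ M'\ne M,\ \ \pi(M|\mathbf Z)\le e^{-n\gamma}\}
$$

has probability tending to $1$. By the definition of $\pi$,

$$
\log\pi(M|\mathbf Z)=-\log N+\sum_{i=1}^n\log\frac{U(Z_i|X_i)}{P_Z(Z_i)}+\log\frac{P_Z^n(\mathbf Z)}{\rho(\mathbf Z)} .
$$

By (3), the sum divided by $n$ tends to $I$ in probability. The ratio in the last term has mean $1$, so it exceeds $n$ with probability at most $1/n$. Hence $\pi(M|\mathbf Z)\le e^{-n\gamma}$ with probability tending to $1$. This also gives $\Pr[M'=M]=\mathbb E\,\pi(M|\mathbf Z)\to0$. Finally, $\Pr[\mathbf Y\notin\mathcal D_M]\le P_e+P_X\to0$, and the claim follows.

**Step 2: a correct decision for $M$ is an undetected error for $M'$.** Let

$$
\Lambda=\sum_{i=1}^n\log\frac{V(Y_i|X_i,Z_i)}{V(Y_i|X_i',Z_i)} .
$$

Multiplying (2) by $e^{-\Lambda}/\pi(m|\mathbf z)$ gives $\frac1NU^n(\mathbf z|\mathbf x_{m'})V^n(\mathbf y|\mathbf x_{m'},\mathbf z)$, whose sum over $\mathbf z$ is $\frac1NW^n(\mathbf y|\mathbf x_{m'})$. Summing also over $m\ne m'$ and $\mathbf y\in\mathcal D_m$ yields

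$$
\boxed{\ \bar P_e=\mathbb E\left[\mathbf 1\{\mathbf Y\in\mathcal D_M,\ M'\ne M\}\,\frac{e^{-\Lambda}}{\pi(M|\mathbf Z)}\right].\ } \tag{4}
$$

Restrict the expectation to $G$ and apply Jensen's inequality:

$$
\bar P_e\ge e^{n\gamma}\,\Pr[G]\,e^{-\mathbb E[\Lambda|G]} .
$$

Since $V>0$, we have $|\Lambda|\le Kn$ for a constant $K$. Thus $|\mathbb E[\Lambda|G]-\mathbb E\Lambda|\le2Kn\Pr[G^c]=o(n)$, and

$$
-\frac1n\log\bar P_e\le\frac1n\,\mathbb E\Lambda-\gamma+o(1). \tag{5}
$$

**Step 3: the mean of $\Lambda$.** Abbreviate $\mathcal F_z=\mathcal F_{P_{Y|X,Z=z}}$. Take any function $a$ such that $\mathcal F_z(\mu)\le\sum_x\mu(x)a(x,z)$ for all $\mu$ and $z$.

By (2), given $\mathbf Z$ the letters $X_i$ and $X_i'$ are independent with a common law $\mu_i$, which depends on $\mathbf Z$. Given $(M,M',\mathbf Z)$, the letter $Y_i$ has law $V(\cdot|X_i,Z_i)$. Therefore, using (3) for the limit,

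$$
\frac1n\,\mathbb E\Lambda=\frac1n\sum_{i=1}^n\mathbb E\,\mathcal F_{Z_i}(\mu_i)\le\frac1n\sum_{i=1}^n\mathbb E\,a(X_i,Z_i)\ \longrightarrow\ \sum_zP_Z(z)\sum_xP_{X|Z}(x|z)\,a(x,z).
$$

The majorants $a(\cdot,z)$ can be chosen separately for each $z$, so the infimum of this limit over $a$ is $\sum_zP_Z(z)\operatorname{cav}\mathcal F_z(P_{X|Z=z})$. Substitute into (5), use $P_e\ge\bar P_e$, and let $\gamma\uparrow R-I$. This proves (1). ∎

## 3. Comparison with the original proof

The proof in [1] conditions on a genie's list of all codewords that have a given joint type with $\mathbf Z$. It then has six stages:

1. It shows that the list is exponentially large, using a lemma imported from Somekh-Baruch [5].
2. It expurgates the list, in a second lemma, so that each remaining message is conditionally reliable.
3. It bounds each pairwise confusion probability by data processing for a binary test.
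4. It averages the pairwise divergences by Plotkin's double counting, with a correction for the diagonal pairs.
5. It groups the coordinates by the value of $z_i$ and uses concavity and continuity of the envelope.
6. It recombines the pairs by Jensen's inequality and averages over the genie's observations, with uniform error terms.

Identity (4) makes stages 2 and 3 unnecessary. It involves only the overall event of correct decoding, so no individual message or pair of messages has to be controlled. It also supplies the gain $R-I$ directly, through the factor $1/\pi(M|\mathbf Z)$. The imported list lemma is thereby replaced by one line of Bayes' rule and the law of large numbers. Because we never fix a value of $\mathbf Z$, stages 4 and 5 reduce to one display, and only Jensen's inequality remains of stage 6.

The auxiliary output is the idea of [5] and [1]. Step 1 is the usual information-spectrum argument for the strong converse (compare [6]). Step 3 is Plotkin's averaging in probabilistic form. Posterior sampling combined with Jensen's inequality was used for achievability proofs by Yassaee, Aref and Gohari [7].

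## 4. A by-product: the slope at capacity

Step 2 uses very little about the denominator in $\Lambda$. Let $V'$ be any strictly positive function with

$$
\sum_zU(z|x)V'(y|x,z)=W(y|x)\quad\text{for all }x,y. \tag{6}
$$

Then (4) and (5) hold, with the same proof, for

$$
\Lambda=\sum_{i=1}^n\log\frac{V(Y_i|X_i,Z_i)}{V'(Y_i|X_i',Z_i)} .
$$

The function $V'(\cdot|x,z)$ need not even be a probability distribution. This freedom gives the following bounds, which appear to be new. Here $h$ and $d$ denote binary entropy and binary divergence.

**Theorem 2.** *Let $0<R<C$.*

*(a) With $w=\min_{x,y}W(y|x)>0$,*

$$
E_{\rm u}(R)\le C-R+\frac4w\Big(1-\frac RC\Big)^2 .
$$

*(b) Let $W$ be the binary symmetric channel with crossover probability $p\in(0,\frac12)$. Define $r\in(p,\frac12)$ by $R=\log2-h(r)$, and define $t$ by $1-2t=(1-2r)^2/(1-2p)$. Then*

$$
E_{\rm u}(R)\le C-R+d(t\|p).
$$

Together with Forney's bound, part (a) gives $E_{\rm u}(R)=C-R+O((C-R)^2)$ as $R\uparrow C$.

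In part (b), the known achievable exponent [3, Sec. 4.4.1] is $(r-p)\log\frac{1-p}p=C-R+d(r\|p)$. For $p=0.1$ and $R=C/2$ this is $0.2337$, and part (b) gives the upper bound $0.3173$. The upper bound reported in [1] is $0.3947$, and the straight-line bound is $0.4394$.

**Proof.** Take a code sequence as in the definition of $E_{\rm u}(R)$. Keep only the codewords of the most frequent type, with their decoding regions. The asymptotic rate is unchanged, correct decoding still has probability tending to $1$, and the subcode's $\bar P_e$ is at most the original $P_e$. Pass to a subsequence along which the original $-\frac1n\log P_e$ tends to its upper limit and the types converge to some $Q$.

Let $q$ be the capacity-achieving output distribution. It is strictly positive and satisfies $D(W(\cdot|x)\|q)\le C$ for all $x$ [8, Thm. 4.5.1]. For $0<\theta<1$, take $\mathcal Z=\mathcal Y$ and

$$
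A(z|y)=\theta\,\mathbf 1\{z=y\}+(1-\theta)q(z),\qquad P_{YZ|X}(y,z|x)=W(y|x)A(z|y).
$$

Then $U=\theta W+(1-\theta)q$, and

$$
I\le J:=\sum_xQ(x)D(U(\cdot|x)\|q).
$$

We will choose $\theta$ so that $J<R$. Define

$$
\widetilde W(y|x)=\sum_zU(z|x)A(y|z)=\theta^2W(y|x)+(1-\theta^2)q(y),
\qquad
V'(y|x,z)=\frac{A(y|z)W(y|x)}{\widetilde W(y|x)} .
$$

Then (6) holds. Since $q(y)A(z|y)=q(z)A(y|z)$,

$$
\log\frac{V(y|x,z)}{V'(y|x',z)}=\log\frac{W(y|x)}{q(y)}-\log\frac{U(z|x)}{q(z)}+\log\frac{\widetilde W(y|x')}{W(y|x')} .
$$

The first two terms contribute at most $C-J+o(1)$ to $\frac1n\mathbb E\Lambda$. Apply (5), let $\gamma\uparrow R-I$, and use $I\le J$. The exponent of the code sequence is then at most

$$
C-R+\sup_{n,i}\Delta_{n,i},\qquad\text{where}\quad\Delta_{n,i}=\mathbb E\log\frac{\widetilde W(Y_i|X_i')}{W(Y_i|X_i')} . \tag{7}
$$

*(a)* Convexity of divergence gives $J\le\theta C$, so any $\theta<R/C$ is allowed. Put $g(x,y)=q(y)/W(y|x)$. Then $0\le g\le1/w$ and $\mathbb E\,g(X_i,Y_i)=1$. The pairs $(X_i',Z_i)$ and $(X_i,Z_i)$ have the same law, and $\Pr[Y_i\ne Z_i]\le1-\theta$. Hence

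$$
\mathbb E\,g(X_i',Y_i)\le\mathbb E\,g(X_i,Z_i)+\frac{1-\theta}w\le1+\frac{2(1-\theta)}w .
$$

Using $\log s\le s-1$, we obtain

$$
\Delta_{n,i}\le(1-\theta^2)\big(\mathbb E\,g(X_i',Y_i)-1\big)\le\frac{4(1-\theta)^2}w .
$$

Substitute into (7) and let $\theta\uparrow R/C$.

*(b)* Use the alphabet $\{\pm1\}$ and put $\lambda=1-2p$. Here $q$ is uniform and $J=\log2-h\big(\frac{1-\lambda\theta}2\big)$, so any $\theta<(1-2r)/\lambda$ is allowed. The channel $\widetilde W$ is binary symmetric with crossover probability $t_\theta=\frac{1-\lambda\theta^2}2>p$.

By Bayes' rule, $\mathbb E[Y_iZ_i\mid M,M',\mathbf Z]$ equals $\frac{\theta+\lambda}{1+\lambda\theta}$ when $X_iZ_i=1$, and the smaller value $\frac{\theta-\lambda}{1-\lambda\theta}$ when $X_iZ_i=-1$. It therefore has the form $\alpha+\beta X_iZ_i$ with $\beta\ge0$. Put $\nu=\mathbb E[X_iZ_i|\mathbf Z]$. Since $X_i$ and $X_i'$ are i.i.d. given $\mathbf Z$,

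$$
\mathbb E[Y_iX_i']=\mathbb E[(\alpha+\beta\nu)\nu]\ge(\alpha+\beta\,\mathbb E\nu)\,\mathbb E\nu=\mathbb E[Y_iZ_i]\,\mathbb E[X_iZ_i]=\lambda\theta^2 .
$$

Thus $\tau:=\Pr[Y_i\ne X_i']\le t_\theta$. Because $t_\theta>p$,

$$
\Delta_{n,i}=\tau\log\frac{t_\theta}p+(1-\tau)\log\frac{1-t_\theta}{1-p}\le d(t_\theta\|p).
$$

Substitute into (7) and let $\theta\uparrow(1-2r)/\lambda$, so that $t_\theta\to t$. ∎
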